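\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[Simple current extensions and modular invariance]
{Fusion rules for simple current extensions of tensor products
via modular invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yamada and Yamauchi, which relates
the fusion rules of a simple current extension of $W \otimes V$ to those of $W$.
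Their classification of the irreducible twisted modules is recovered on the way.
Both results are read off from one identity among trace functions.
The tensor category theory of extensions is not used,
and conformal weights are not assumed to be positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Extensions by simple currents are a basic tool in conformal field theory,
see \cite{FSS1996, SchY1990}.
For vertex operator algebras, their modules were described in
\cite{SY2003, Yamauchi2004}, and a categorical theory which covers
general extensions is found in \cite{CKM2024, HKL2015, KO2002}.
Here we are concerned with the case where the algebra to be extended
is a tensor product.

The setting is that of Yamada and Yamauchi \cite{YY}
(Hypothesis \ref{hypo:W_V}).
Two simple, self-dual, rational, $C_2$-cofinite vertex operator algebras
$W$ and $V$ of CFT type are given.
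The irreducible $V$-modules $V^\alpha$ form a finite abelian group $C$
under the fusion product.
A subgroup $D$ of $C$ also labels simple current $W$-modules $W^\beta$, and
$U = \bigoplus_{\beta \in D} W^\beta \otimes V^\beta$
is a simple vertex operator algebra.
The standard example has for $U$ an affine vertex operator algebra of positive
integral level, for $V$ a lattice vertex operator algebra,
and for $W$ a parafermion vertex operator algebra.

The main theorem of \cite{YY} expresses the fusion rules of $U$ and of $W$
in terms of each other \cite[Theorem 3.13]{YY}.
It is preceded by a classification of the irreducible twisted $U$-modules
\cite[Theorem 3.7]{YY}.
The proofs use the construction of induced twisted modules in
\cite{Yamauchi2004}, computations with the braiding,
and the theorem of \cite{CKM2024} that induction is a tensor functor
for the fusion product of $U$-modules.
The case of a lattice vertex operator algebra $V$ is treated with
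the same functor in \cite{CKM2024}.
Another route to the fusion rules is \cite[Lemma 2.16]{Yamauchi2004},
which goes back to \cite{SY2003} and lifts intertwining operators to the
extension by means of their analytic associativity.
For parafermion vertex operator algebras there are also proofs by
quantum dimensions \cite{ADJR2018, DW2016}.

We prove both theorems in full generality
(Theorems \ref{thm:modules} and \ref{thm:fusion})
without constructing a module or an intertwining operator.
The argument is to compare coefficients twice in the identity \eqref{eq:key},
which is the transform under $\tau \mapsto -1/\tau$ of a sum of trace functions
over a $D$-orbit of $W \otimes V$-modules.
The first comparison shows that the required twisted $U$-modules exist.
The second gives the $S$-matrix of $U$, and hence its fusion rules.

Apart from standard facts, we quote two general theorems,
namely the modular invariance of trace functions \cite{DLM2000, Zhu1996}
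and the Verlinde formula \cite{Huang2008a}.
They are deep, but each is a statement about a single vertex operator algebra,
and neither compares an algebra with an extension of it.
Moreover, the Verlinde formula and the untwisted modular invariance
already underlie \cite{YY}, through the theorem of \cite{Huang2008b}
that the module category is modular.
What we dispense with is the theory of extensions built on top of them.
In return, we obtain induction only as a homomorphism of fusion algebras
and not as a tensor functor, but this is all that the two theorems require.

The individual ideas have earlier sources.
The relations \eqref{eq:charge} and \eqref{eq:SU} for the $S$-matrix, and their
use together with the Verlinde formula, are familiar in physics from the work of
Schellekens and Yankielowicz \cite{SchY1990}, see also \cite{FSS1996}.
The use of the nonvanishing of the vacuum row of $S$ to find a twisted module
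containing a given module is taken from Dong, Ren, and Xu
\cite[Theorem 3.3]{DRX2017}; see \cite{Miyamoto2010} for an earlier result
of the same kind.
Lemma \ref{lem:structure} is essentially contained in
\cite{SY2003, Yamauchi2004}.
The contribution of this paper is to combine these ideas into
a short and complete proof.

The plan is the following.
In Section \ref{sec:preliminaries} we state the two quoted theorems and prove
the elementary facts on simple current extensions that we need.
In Section \ref{sec:main} we derive \eqref{eq:key}, classify the irreducible
twisted $U$-modules, and compare the fusion rules of $U$ and $W$.

General terminology follows \cite{FHL1993, LL2004}.
The symbol $\boxtimes$ denotes a fusion product,
and $\otimes$ denotes a tensor product of vertex operator algebras
or of their modules.
An irreducible module is often identified with its equivalence class.

\section{Preliminaries}\label{sec:preliminaries}

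This section contains the quoted theorems and three elementary lemmas.
Throughout the section, $A$ is subject to the following hypothesis.

\begin{hypothesis}\label{hypo:A}
The vertex operator algebra $A$ is simple, of CFT type,
isomorphic to its contragredient module, rational, and $C_2$-cofinite.
\end{hypothesis}

\subsection{Fusion rules and trace functions}\label{subsec:trace}

Let $\Irr(A)$ be the finite set of equivalence classes of irreducible
$A$-modules, and let $h(X)$ be the lowest weight of $X \in \Irr(A)$.
The fusion algebra $R(A)$ is the complex vector space with basis $\Irr(A)$
and product
\[
  X^1 \boxtimes_A X^2
  = \sum_{X^3 \in \Irr(A)} \dim I_A \binom{X^3}{X^1 \ X^2} \, X^3,
\]
where $I_A$ stands for the space of intertwining operators.

Let $g$ be an automorphism of $A$ of finite order.
Twisted modules are defined as in \cite{DLM2000}.
Thus, if $gu = \lambda u$, the vertex operator $Y_M(u,z)$ on a $g$-twisted
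module $M$ involves only powers $z^s$ with $e^{2\pi\sqrt{-1}s} = \lambda$.
We call $A$ $g$-rational if every admissible $g$-twisted module
is completely reducible.

Write $A = \bigoplus_k A_{[k]}$ for the eigenspace decomposition of Zhu's operator
$L[0] = L(0) + \sum_{n \ge 1} \frac{(-1)^{n-1}}{n(n+1)} L(n)$.
Let $o(v)$ be the weight preserving mode of $v \in A$,
let $c$ be the central charge, and let $q = e^{2\pi\sqrt{-1}\tau}$.
For an irreducible module $M$, possibly twisted, put
\[
  Z_M(v,\tau) = \tr_M o(v) q^{L(0)-c/24}, \qquad
  Z_A^g(v,\tau) = \tr_A o(v)\, g\, q^{L(0)-c/24}.
\]

\begin{theorem} $($\cite{Zhu1996}, \cite[Theorems 1.3 and 8.7]{DLM2000}$)$
\label{thm:modular}
These series converge on the upper half plane, and the following hold.

\textup{(1)} The $Z_X$, $X \in \Irr(A)$, are linearly independent as functions
of $(v,\tau)$. There is an invertible matrix $S = S^A$ such that,
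for all $k$ and $v \in A_{[k]}$,
\[
  Z_X(v,-1/\tau) = \tau^k \sum_{Y \in \Irr(A)} S_{X,Y} Z_Y(v,\tau).
\]

\textup{(2)} Let $G$ be a finite group of automorphisms such that $A$ is
$g$-rational for every $g \in G$.
For $g \in G$ there are constants $\sigma_M$, indexed by the finitely many
irreducible $g$-twisted modules $M$, such that,
for all $k$ and $v \in A_{[k]}$,
\[
  Z_A^g(v,-1/\tau) = \tau^k \sum_M \sigma_M Z_M(v,\tau).
\]
\end{theorem}

The second theorem is the Verlinde formula.
For the present normalization of both theorems,
see also \cite[Sections 2.2 and 2.3]{DRX2017}.

\begin{theorem} $($\cite[Section 5]{Huang2008a}$)$ \label{thm:Verlinde}
The matrix $S$ is symmetric, and $S_{A,Y} \ne 0$ for all $Y \in \Irr(A)$.
For $X \in \Irr(A)$ define a function $f_X$ on $\Irr(A)$ by
\[
  f_X(Y) = S_{X,Y}/S_{A,Y}.
\]
Then $X \mapsto f_X$ extends linearly to an algebra isomorphism from $R(A)$
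onto the algebra of all complex valued functions on $\Irr(A)$.
\end{theorem}

If $W$ and $V$ satisfy Hypothesis \ref{hypo:A}, then so does $W \otimes V$,
and $(X,Y) \mapsto X \otimes Y$ is a bijection from
$\Irr(W) \times \Irr(V)$ onto $\Irr(W \otimes V)$,
see \cite[Section 4.7]{FHL1993} and \cite{DMZ1994}.
The last assertion of the next lemma is also a special case of
\cite[Theorem 2.10]{ADL2005}.

\begin{lemma}\label{lem:tensor}
For $X^1, X^2 \in \Irr(W)$ and $Y^1, Y^2 \in \Irr(V)$ we have
$f_{X^1 \otimes Y^1}(X^2 \otimes Y^2) = f_{X^1}(X^2) f_{Y^1}(Y^2)$.
Consequently, $R(W \otimes V) = R(W) \otimes R(V)$ as algebras.
\end{lemma}

\begin{proof}
The only term of $o(w \otimes v)$ which preserves the weight in each factor
is $o(w) \otimes o(v)$, so
$Z_{X \otimes Y}(w \otimes v,\tau) = Z_X(w,\tau) Z_Y(v,\tau)$.
Since $L[0]$-weights add, $S^{W \otimes V}$ is the Kronecker product of
$S^W$ and $S^V$. Now use Theorem \ref{thm:Verlinde}.
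\end{proof}

\subsection{Simple current extensions}\label{subsec:SCE}

Let $D$ be a finite abelian group.
A family $\{ J^\beta \mid \beta \in D \}$ of inequivalent irreducible
$A$-modules is called a $D$-graded set of simple currents if $J^0 = A$,
$J^\alpha \boxtimes_A J^\beta = J^{\alpha+\beta}$, and
$J^\beta \boxtimes_A X$ is irreducible for every $X \in \Irr(A)$.
In this case $D$ acts on $\Irr(A)$ by $X \mapsto J^\beta \boxtimes_A X$.
In this subsection we assume the following.

\begin{hypothesis}\label{hypo:free}
The action of $D$ on $\Irr(A)$ is free, and
$U = \bigoplus_{\beta \in D} J^\beta$ is a simple vertex operator algebra
whose structure extends the $A$-module structure.
\end{hypothesis}

For a subspace $J$ of $U$ and a subspace $X$ of a $U$-module, possibly twisted,
let $J \cdot X$ be the span of all $u_n x$ with $u \in J$ and $x \in X$.
The space $J^\alpha \cdot J^\beta$ is a quotient of
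$J^\alpha \boxtimes_A J^\beta$, and it is nonzero because $U$ is simple
\cite[Proposition 11.9]{DL1993}.
Hence $J^\alpha \cdot J^\beta = J^{\alpha+\beta}$.
Each $\chi \in D^* = \Hom(D,\C^\times)$ therefore defines an automorphism
of $U$, which is the scalar $\chi(\beta)$ on $J^\beta$.
From now on, a twisted $U$-module means a $\chi$-twisted one for some
$\chi \in D^*$, the case $\chi = 1$ included.

\begin{lemma}\label{lem:structure}
\textup{(1)} Let $X$ be an irreducible $A$-submodule of an admissible
$\chi$-twisted $U$-module $M$.
Then $U \cdot X$ is an irreducible $U$-submodule of $M$.
As an $A$-module it is isomorphic to
$\bigoplus_{\beta \in D} J^\beta \boxtimes_A X$, and
\begin{equation}\label{eq:weight}
  \chi(\beta) = \exp\bigl( 2\pi\sqrt{-1}\,
  (h(J^\beta \boxtimes_A X) - h(X)) \bigr) \qquad (\beta \in D).
\end{equation}

\textup{(2)} $U$ is $\chi$-rational for every $\chi \in D^*$.

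\textup{(3)} Up to isomorphism, a given $X \in \Irr(A)$ occurs in
at most one irreducible twisted $U$-module.
\end{lemma}

\begin{proof}
(1) For $u \in J^\alpha$, $v \in J^\beta$, and $x \in X$,
weak associativity \cite{Li1996} gives a rational number $s$ such that
\[
  (z_0+z_2)^s Y_M(u,z_0+z_2) Y_M(v,z_2) x
  = (z_2+z_0)^s Y_M(Y(u,z_0)v,z_2) x.
\]
The binomial factors and the substitution $z_1 = z_0+z_2$ can be inverted,
since the left side is lower truncated in $z_2$ and the right side in $z_0$.
So the coefficients of $Y_M(u,z_1)Y_M(v,z_2)x$ and those of
$Y_M(Y(u,z_0)v,z_2)x$ span the same space. Thus
\begin{equation}\label{eq:assoc}
  J^\alpha \cdot (J^\beta \cdot X) = J^{\alpha+\beta} \cdot X.
\end{equation}
Taking $\alpha = 0$ and $\alpha = -\beta$,
we see that $J^\beta \cdot X$ is a nonzero $A$-module.
It is spanned by the coefficients of the intertwining operator obtained by
restricting $Y_M$ to $J^\beta$ and $X$,
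so it is isomorphic to $J^\beta \boxtimes_A X$.
As $J^\beta$ has integral weights, the exponents of $z$ in this operator lie in
$h(J^\beta \boxtimes_A X) - h(X) + \Z$, which gives \eqref{eq:weight}.
The modules $J^\beta \cdot X$ are inequivalent, because the action is free.
Hence their sum $U \cdot X$ is direct, and each nonzero $U$-submodule of it
contains some $J^\beta \cdot X$.
By \eqref{eq:assoc} such a submodule is the whole of $U \cdot X$.

(2) Since $A$ is rational, an admissible twisted $U$-module is a sum of graded
irreducible $A$-submodules $X$.
It is then the sum of the irreducible $U$-submodules $U \cdot X$.

(3) Suppose that $X$ occurs in $M^1$ and in $M^2$.
By \eqref{eq:weight} they are twisted by the same character.
By (1), a diagonal copy of $X$ in $M^1 \oplus M^2$ generates an irreducible
submodule. Its projections to $M^1$ and $M^2$ are nonzero,
so they are isomorphisms.
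\end{proof}

The next lemma allows us to apply Theorems \ref{thm:modular} and
\ref{thm:Verlinde} to $U$.
It is stated as known in \cite[Section 2.2]{YY}.
We include a proof, since no positivity of weights is assumed.

\begin{lemma}\label{lem:U}
$U$ satisfies Hypothesis \ref{hypo:A}.
\end{lemma}

\begin{proof}
Rationality was just proved.
Each $J^\beta$ is a $C_2$-cofinite $A$-module \cite[Proposition 5.2]{ABD2004},
so $U$ is $C_2$-cofinite.
Let $\varepsilon \colon U_0 \to A_0 = \C$ be the projection.
As $A$ is self-dual, $L(1)A_1 = 0$, and so $\varepsilon(L(1)U_1) = 0$.
By \cite[Theorem 3.1]{Li1994} there is an invariant bilinear form on $U$ with
$(\vac,u) = \varepsilon(u)$ for $u \in U_0$.
It is nondegenerate since $U$ is simple. Thus $U$ is self-dual.

Suppose that $U$ is not of CFT type.
Then its lowest weight $h \le 0$ is attained by a vector $u \in J^\beta$
with $\beta \ne 0$.
Since $L(1)u = 0$, we have $(u,v) = \pm\varepsilon(u_{2h-1}v)$ for $v \in U_h$.
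Hence $u_{2h-1}v = \vac$ for some $v \in U_h \cap J^{-\beta}$.
For $a, b \in U_h$ and $n \ge 0$, the weight of $a_n b$ is less than $h$,
so $a_n b = 0$.
Therefore $U_h$ generates a commutative vertex algebra, that is,
a commutative associative algebra with product $ab = a_{-1}b$
and derivation $\partial = L(-1)$.
In this algebra $(\partial^{-2h}u)v = (-2h)!\,\vac$.
A derivation preserves the nilradical in characteristic zero,
so $u$ is not nilpotent.
But $u^d \in A_{dh}$ for $d = \abs{D}$.
Thus $h = 0$ and $u^d$ is a nonzero multiple of $\vac$,
and $\partial(u^d) = 0$ gives $L(-1)u = 0$.
Then $a \mapsto a_{-1}u$ is a nonzero $A$-homomorphism $A \to J^\beta$
\cite[Section 4.7]{LL2004}, a contradiction.
\end{proof}

\section{Twisted $U$-modules and the fusion rules of $U$ and $W$}
\label{sec:main}

We now work under the assumptions of \cite[Hypothesis 3.1]{YY}.

\begin{hypothesis}\label{hypo:W_V}
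\textup{(1)} Hypothesis \ref{hypo:A} holds for $W$ and for $V$.

\textup{(2)} $\Irr(V) = \{ V^\alpha \mid \alpha \in C \}$ is a $C$-graded set
of simple currents for a finite abelian group $C$.

\textup{(3)} For a subgroup $D$ of $C$, a $D$-graded set
$\{ W^\beta \mid \beta \in D \}$ of simple currents for $W$ is given.

\textup{(4)} The $W \otimes V$-module structure on
$U = \bigoplus_{\beta \in D} W^\beta \otimes V^\beta$
extends to that of a simple vertex operator algebra.
\end{hypothesis}

Put $A = W \otimes V$ and $J^\beta = W^\beta \otimes V^\beta$.
By Lemma \ref{lem:tensor},
\[
  J^\beta \boxtimes_A (X \otimes V^\alpha)
  = (W^\beta \boxtimes_W X) \otimes V^{\alpha+\beta}
  \qquad (X \in \Irr(W),\ \alpha \in C).
\]
The second factor shows that $D$ acts freely on $\Irr(A)$,
so Hypothesis \ref{hypo:free} holds.
Below, $S$ means $S^A$.

For $Y \in \Irr(A)$ let $\chi_Y(\beta) = f_{J^\beta}(Y)^{-1}$.
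By Theorem \ref{thm:Verlinde}, $\chi_Y$ is a character of $D$, and
$f_{J^\beta \boxtimes_A X} = f_{J^\beta} f_X$ reads
\begin{equation}\label{eq:charge}
  S_{J^\beta \boxtimes_A X,\, Y} = \chi_Y(\beta)^{-1} S_{X,Y}.
\end{equation}
Theorem \ref{thm:modular} (1) and the orthogonality of characters now give
\begin{equation}\label{eq:key}
  \sum_{\beta \in D} \chi(\beta) Z_{J^\beta \boxtimes_A X}(v,-1/\tau)
  = \abs{D}\, \tau^k
  \sum_{\substack{Y \in \Irr(A) \\ \chi_Y = \chi}} S_{X,Y} Z_Y(v,\tau)
\end{equation}
for $X \in \Irr(A)$, $\chi \in D^*$, and $v \in A_{[k]}$.
We use this identity once with $X = A$ and once with $\chi = 1$.

\subsection{Irreducible twisted $U$-modules}\label{subsec:modules}

\begin{proposition}\label{prop:existence}
Every $Y \in \Irr(A)$ occurs in an irreducible $\chi_Y$-twisted $U$-module.
\end{proposition}

\begin{proof}
Take $X = A$ and $\chi = \chi_Y$ in \eqref{eq:key}.
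The left side is $Z_U^\chi(v,-1/\tau)$.
Lemmas \ref{lem:structure} and \ref{lem:U} allow us to apply
Theorem \ref{thm:modular} (2) to $U$ and $D^*$.
So the left side equals $\tau^k \sum_M \sigma_M Z_M(v,\tau)$,
where $M$ runs over the irreducible $\chi$-twisted $U$-modules.
For $v \in A$, each $Z_M(v,\tau)$ is the sum of the trace functions of the
irreducible $A$-summands of $M$.
On the right side, $\tau^k Z_Y(v,\tau)$ has the coefficient
$\abs{D} S_{A,Y} \ne 0$.
By linear independence, $Y$ is a summand of some $M$.
\end{proof}

Denote this module by $F(Y)$.
By Lemma \ref{lem:structure}, it is the only irreducible twisted $U$-module
in which $Y$ occurs, and
$F(Y) \cong \bigoplus_{\beta \in D} J^\beta \boxtimes_A Y$ as an $A$-module.
Every irreducible twisted $U$-module contains an irreducible $A$-module.
Hence $F$ induces a bijection
\begin{equation}\label{eq:bijection}
  \{ Y \in \Irr(A) \mid \chi_Y = \chi \}/D
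  \ \longrightarrow\
  \{ \text{irreducible $\chi$-twisted $U$-modules} \}/{\cong}
\end{equation}
for each $\chi \in D^*$.
Note that $F(A) = U$ is untwisted, so $\chi_A = 1$.

We translate this into the notation of \cite{YY}.
Let $W^{i,0}$, $i \in I$, represent the orbits of the action
$X \mapsto W^\beta \boxtimes_W X$ of $D$ on $\Irr(W)$,
and let $D_i$ be the stabilizer of $W^{i,0}$.
For $\beta \in D$ and $\alpha \in C$ put
\[
  W^{i,\beta} = W^\beta \boxtimes_W W^{i,0}, \qquad
  U^{i,\alpha} = F(W^{i,0} \otimes V^\alpha)
  \cong \bigoplus_{\beta \in D} W^{i,\beta} \otimes V^{\alpha+\beta}.
\]
Then
\begin{equation}\label{eq:F}
  F(W^{i,\beta} \otimes V^\gamma) = U^{i,\gamma-\beta}
  \qquad (\beta \in D,\ \gamma \in C).
\end{equation}
Let $b_W(W^\beta,X) = h(W^\beta \boxtimes_W X) - h(W^\beta) - h(X)$,
define $b_V$ in the same way, and set
\begin{align*}
  \widehat{\xi}_{i,\alpha}(\beta)
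  &= \exp\bigl( 2\pi\sqrt{-1}\,
  (b_W(W^\beta,W^{i,0}) + b_V(V^\beta,V^\alpha)) \bigr),\\
  C(i,\chi) &= \{ \alpha \in C \mid \widehat{\xi}_{i,\alpha} = \chi \}.
\end{align*}
Since $h(W^\beta) + h(V^\beta) \in \Z$, it follows from \eqref{eq:weight} that
\begin{equation}\label{eq:xi}
  \widehat{\xi}_{i,\alpha} = \chi_{W^{i,0} \otimes V^\alpha}.
\end{equation}
We can now prove \cite[Theorems 3.7 and 3.9]{YY}.

\begin{theorem}\label{thm:modules}
Let $i, i' \in I$, $\alpha, \alpha' \in C$, and $\chi \in D^*$.

\textup{(1)} The twisted $U$-module $U^{i,\alpha}$ is irreducible,
and it is twisted by $\widehat{\xi}_{i,\alpha}$.

\textup{(2)} $U^{i,\alpha} \cong U^{i',\alpha'}$ exactly when
$i = i'$ and $\alpha - \alpha' \in D_i$.

\textup{(3)} The set $C(i,\chi)$ has $\abs{C}/\abs{D}$ elements.
In particular, $U^{i,\alpha}$ is $\chi$-twisted for a suitable $\alpha$.

\textup{(4)} The $U^{i,\alpha}$ with $i \in I$ and $\alpha \in C(i,\chi)$
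exhaust the irreducible $\chi$-twisted $U$-modules.
They fall into $\abs{C}\abs{\Irr(W)}/\abs{D}^2$ equivalence classes.
\end{theorem}

\begin{proof}
The modules $W^{i,0} \otimes V^\alpha$ and $W^{i',0} \otimes V^{\alpha'}$
lie in one $D$-orbit exactly when $i = i'$ and $\alpha - \alpha' \in D_i$.
So (1), (2), and the first sentence of (4) follow from
\eqref{eq:bijection}, \eqref{eq:F}, and \eqref{eq:xi}.

Fix $X \in \Irr(W)$. By Lemma \ref{lem:tensor},
\[
  \chi_{X \otimes V^\alpha}(\beta)^{-1} = f_{W^\beta}(X)\, f_{V^\beta}(V^\alpha).
\]
The characters $\gamma \mapsto f_{V^\gamma}(V^\alpha)$ of $C$ are distinct for
distinct $\alpha$, because the $f_{V^\gamma}$ span all functions on $\Irr(V)$.
Thus they are all the characters of $C$.
A character of $D$ has $\abs{C}/\abs{D}$ extensions to $C$, so
$\chi_{X \otimes V^\alpha} = \chi$ for exactly $\abs{C}/\abs{D}$
values of $\alpha$.
This proves (3).
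It also gives the number in (4), as each orbit in \eqref{eq:bijection}
has $\abs{D}$ elements.
\end{proof}

\subsection{Fusion rules}\label{subsec:fusion}

Let $\Irr^0(A) = \{ X \in \Irr(A) \mid \chi_X = 1 \}$, and let $R^0$ be its span
in $R(A)$.
By \eqref{eq:bijection}, $F$ maps $\Irr^0(A)$ onto $\Irr(U)$.
We extend it to a linear map $F \colon R^0 \to R(U)$.

\begin{proposition}\label{prop:hom}
$R^0$ is a subalgebra of $R(A)$, and $F \colon R^0 \to R(U)$
is an algebra homomorphism.
\end{proposition}

\begin{proof}
By \eqref{eq:charge}, the symmetry of $S$, and $\chi_A = 1$, we have
\[
  f_X(J^\beta \boxtimes_A Y) = \chi_X(\beta)^{-1} f_X(Y)
  \qquad (X, Y \in \Irr(A)).
\]
So the $f_X$ form a basis of eigenvectors for the action of $D$ on the functions
on $\Irr(A)$, and $R^0$ corresponds to the $D$-invariant functions.
These form a subalgebra.

Now take $X \in \Irr^0(A)$ and $\chi = 1$ in \eqref{eq:key}.
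The left side is $Z_{F(X)}(v,-1/\tau)$, which equals
$\tau^k \sum_{N \in \Irr(U)} S^U_{F(X),N} Z_N(v,\tau)$.
A module $Y \in \Irr^0(A)$ occurs only in $N = F(Y)$, and there just once.
Comparing the coefficients of $Z_Y$, we get
\begin{equation}\label{eq:SU}
  S^U_{F(X),F(Y)} = \abs{D}\, S_{X,Y} \qquad (X, Y \in \Irr^0(A)).
\end{equation}
Divide this equation by its special case $X = A$.
By linearity, $f_{F(a)}(F(Y)) = f_a(Y)$ for all $a \in R^0$.
Every element of $\Irr(U)$ has the form $F(Y)$, and therefore
$f_{F(a \boxtimes_A b)} = f_{F(a)} f_{F(b)}$ for $a, b \in R^0$.
Theorem \ref{thm:Verlinde}, applied to $U$, gives
$F(a \boxtimes_A b) = F(a) \boxtimes_U F(b)$.
\end{proof}

It remains to write this in coordinates.
For $p = 1,2$ fix $i_p \in I$, $\alpha_p \in C(i_p,1)$, and $\beta_p \in D$.
Put $\gamma = \alpha_1 + \beta_1 + \alpha_2 + \beta_2$ and
\begin{align*}
  P &= \{ (i,\beta) \in I \times D \mid \gamma - \beta \in C(i,1) \},\\
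  Q &= \{ (i,\alpha) \in I \times C \mid
  \alpha \in C(i,1),\ \alpha_1 + \alpha_2 - \alpha \in D \}.
\end{align*}
Write $(i,\beta) \sim (i',\beta')$ if $W^{i,\beta} \cong W^{i',\beta'}$, and
$(i,\alpha) \approx (i',\alpha')$ if $U^{i,\alpha} \cong U^{i',\alpha'}$.
By \eqref{eq:F}, the condition $(i,\beta) \in P$ says that
$W^{i,\beta} \otimes V^\gamma \in \Irr^0(A)$.
The condition $(i,\alpha) \in Q$ says that $U^{i,\alpha}$ is untwisted and
contains $V^\gamma$ as a $V$-submodule.
So $P$ and $Q$ are unions of equivalence classes.
The map
\[
  \psi \colon P \to Q, \qquad \psi(i,\beta) = (i,\gamma-\beta),
\]
is a bijection, with $\psi^{-1}(i,\alpha) = (i,\gamma-\alpha)$.
Both relations mean that $i = i'$ and that the second entries agree modulo $D_i$.
Hence $\psi$ induces a bijection $P/{\sim} \to Q/{\approx}$.
The following is \cite[Theorem 3.13]{YY}.

\begin{theorem}\label{thm:fusion}
With the above notation,
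\begin{align*}
  W^{i_1,\beta_1} \boxtimes_W W^{i_2,\beta_2}
  &= \sum_{(i,\alpha) \in Q/{\approx}}
  \dim I_U \binom{U^{i,\alpha}}{U^{i_1,\alpha_1} \quad U^{i_2,\alpha_2}}\,
  W^{\psi^{-1}(i,\alpha)},\\
  U^{i_1,\alpha_1} \boxtimes_U U^{i_2,\alpha_2}
  &= \sum_{(i,\beta) \in P/{\sim}}
  \dim I_W \binom{W^{i,\beta}}{W^{i_1,\beta_1} \quad W^{i_2,\beta_2}}\,
  U^{\psi(i,\beta)}.
\end{align*}
\end{theorem}

\begin{proof}
Let $n(i,\beta)$ be the multiplicity of $W^{i,\beta}$ in
$W^{i_1,\beta_1} \boxtimes_W W^{i_2,\beta_2}$.
Put $X^p = W^{i_p,\beta_p} \otimes V^{\alpha_p+\beta_p}$.
By \eqref{eq:F} we have $F(X^p) = U^{i_p,\alpha_p}$, so $X^p \in \Irr^0(A)$.
By Lemma \ref{lem:tensor},
\[
  X^1 \boxtimes_A X^2
  = \sum_{(i,\beta) \in (I \times D)/{\sim}}
  n(i,\beta)\, W^{i,\beta} \otimes V^\gamma.
\]
This product lies in $R^0$ by Proposition \ref{prop:hom},
so $n(i,\beta) = 0$ unless $(i,\beta) \in P$.
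Applying the homomorphism $F$ and using \eqref{eq:F},
we obtain the second formula.
The modules $U^{\psi(i,\beta)}$, $(i,\beta) \in P/{\sim}$, are inequivalent.
Hence $n(i,\beta)$ is also the multiplicity of $U^{\psi(i,\beta)}$ in
$U^{i_1,\alpha_1} \boxtimes_U U^{i_2,\alpha_2}$,
and the first formula follows.
\end{proof}

\begin{remark}
The proofs of Propositions \ref{prop:existence} and \ref{prop:hom} make no use
of the factorization $A = W \otimes V$.
They apply to every simple current extension which satisfies
Hypothesis \ref{hypo:free}.
\end{remark}

\end{document}
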